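# Cross-Ratio Dynamics in Higher Dimensions via Cluster Mutations and Geometric R-Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affolter, George and Ramassamy showed that cross-ratio dynamics on twisted polygons in $\mathbb{CP}^1$ is a cluster integrable system. We extend this to every self-dual symmetric R-space, including the Grassmannians $\mathrm{Gr}(k,2k)$ and the quadrics of all dimensions. In a space of dimension $d$, the dynamics is composed of $d$ geometric $R$-matrix transformations, a sequence of local mutations and one monomial map. We prove that it is Liouville integrable for every period $n\ge2$ and every choice of cross-ratios. In particular, twisted discrete isothermic surfaces in spheres evolve by cluster mutations.

## 1 Introduction

Cross-ratio dynamics acts on pairs of twisted polygons in $\mathbb{CP}^1$ whose corresponding edges form quadrilaterals with prescribed cross-ratios. Arnold, Fuchs, Izmestiev and Tabachnikov [AFIT] proved its Liouville integrability and asked whether it is related to cluster algebras. Affolter, George and Ramassamy [AGR] identified it with a dimer integrable system of Goncharov and Kenyon [GK], and showed that the time step is a geometric $R$-matrix transformation.

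The cross-ratio equation also makes sense in higher dimensions. In spheres it defines the discrete isothermic surfaces of Bobenko and Pinkall [BP]. Burstall, Donaldson, Pedit and Pinkall [BDPP] extended it to all self-dual symmetric R-spaces. Darboux transforms and spectral curves of periodic polygons in $S^4$ are studied in [BPP, CLO], and the related noncommutative leapfrog map in [WL]. To our knowledge, a cluster description of cross-ratio dynamics was known only in $\mathbb{CP}^1$. We give one in all these spaces, using a word in the Weyl group in place of a bipartite graph.

### 1.1 Cross-ratio dynamics in symmetric R-spaces

Let $Y=G/P$ be one of the following complex varieties, of dimension $d$. Let $r$ be the rank of $G$.

| $Y$ | type of $G$ | $d$ |
|---|---|---|
| Grassmannian $\mathrm{Gr}(k,2k)$ | $A_{2k-1}$ | $k^2$ |
| quadric $Q^d$, $d\ge3$ | $B$ or $D$ | $d$ |
| Lagrangian Grassmannian | $C_k$ | $k(k+1)/2$ |
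| spinor variety | $D_{2k}$ | $k(2k-1)$ |
| Freudenthal variety | $E_7$ | $27$ |

Two points of $Y$ in general position are called *opposite*. Three pairwise opposite points lie on a unique *circle*, which is a projective line, so four points on a circle have a cross-ratio.

Fix $n\ge2$ and an $n$-periodic sequence $\vec\alpha$ in $\mathbb C\setminus\{0,1\}$. Two sequences $p,q\colon\mathbb Z\to Y$ with $p_{i+n}=Mp_i$ and $q_{i+n}=Mq_i$, where $M\in G$, are *$\vec\alpha$-related twisted $n$-gons* if $p_i,q_i,p_{i+1},q_{i+1}$ are distinct points of a circle and
$$\operatorname{cr}(p_i,q_i,p_{i+1},q_{i+1})=\alpha_i,\qquad \operatorname{cr}(z_1,z_2,z_3,z_4)=\frac{(z_1-z_2)(z_3-z_4)}{(z_2-z_3)(z_4-z_1)}.$$
Let $\mathcal U$ be the space of such triples $(p,q,M)$ modulo $G$.

For $d>1$ the relation is no longer two-to-two. However, for generic $(p,q)$ exactly one polygon $p'$ is $\vec\alpha$-related to $q$ and has each $p_i'$ opposite to $p_i$ (Proposition 3.2). *Cross-ratio dynamics* is the birational map $\nu\colon(p,q)\mapsto(q,p')$ of $\mathcal U$.

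### 1.2 The cluster structure

The space $Y$ determines an element $v=s_{a_1}\cdots s_{a_d}$ of the Weyl group. Let $\mathcal X$ be the Fock–Goncharov seed torus of the cyclic word $(a_1\cdots a_d)^n$. It has $nd$ cluster coordinates.

**Theorem 1.1** (cf. Propositions 4.1–4.3). *The space $\mathcal U$ has dimension $nd$ and carries a Poisson structure. There is a dominant, generically finite Poisson map $\pi\colon\mathcal X\to\mathcal U$ such that $\nu\circ\pi=\pi\circ\hat\nu$, where*
$$\hat\nu=R_{a_d}\circ\cdots\circ R_{a_1}\circ\iota\circ\mu .$$
*Here $\mu$ is an explicit sequence of mutations, $\iota$ is a monomial Poisson isomorphism, and each $R_a$ is a geometric $R$-matrix transformation, itself a cluster transformation. In particular, $\nu$ is Poisson.*

A map is called *monomial* if each new coordinate is a nonzero constant times a Laurent monomial. For $Y=\mathbb{CP}^1$, the theorem gives exactly the coordinates, bracket and evolution formula of [AGR, Section 6]; see Example 4.4.

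Seeds of cyclic words and the Weyl group action on them are due to Goncharov and Shen [GS1, GS2]; see also [BK, ILP, IIO]. We show that one element of this action changes the second polygon of a pair. We also show that exchanging the two polygons is, up to a rescaling, a composition of two twist maps [FZ]. We factor these twists into the reflection maps of Shen and Weng [SW]. The exchange step is analogous to the relation between the square of the twist and the cyclic shift on a Grassmannian [MS].

### 1.3 Integrability

The integrals come from a monodromy matrix $\Pi(w)\in G$ with a spectral parameter $w$. Its normalized traces in the $r$ fundamental representations are polynomials $\chi_a(w)=\sum_kH_{a,k}w^k$, defined up to roots of unity.

**Theorem 1.2** (cf. Section 5). *For every $Y$, $n\ge2$ and $\vec\alpha$, suitable powers of the $H_{a,k}$ are $\nu$-invariant functions on $\mathcal U$, and are Laurent polynomials on $\mathcal X$. They Poisson commute and are algebraically independent. Their number is $\frac12(nd+c)$, where $c$ is the corank of the bracket. Hence $\nu$ is Liouville integrable.*

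The independence proof uses a deformation complex of the kind employed for multiplicative Hitchin systems [HM, EP], with boundary conditions at $w=0$ and $w=\infty$.

**Corollary 1.3.** *Let $d\ge3$ and let $\vec\alpha$ be real. Consider discrete isothermic nets in $S^d$ whose rows are twisted $n$-gons with a common orientation-preserving monodromy, and whose cross-ratios are $\alpha_i$. The generic row-to-row evolution is described by Theorem 1.1 with $G$ of type $B$ or $D$. It is a real Liouville integrable map.*

The description differs from that of [AGR] in two ways when $d>1$. The map $\pi$ is a finite cover, corresponding to a choice of invariant flags. Also, we do not construct a dimer model, or a larger quiver in which $\iota$ becomes a relabeling. Closed polygons are not treated.

### Organization of the paper

Section 2 recalls the cluster varieties we need. Section 3 constructs the dynamics, its monodromy matrix and its Poisson structure. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Appendix A collects facts on regular elements.

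## 2 The cluster Poisson variety

### 2.1 Notation

Let $G$ be a simple complex adjoint group with opposite Borel subgroups $B=TU$ and $B_-=TU_-$, simple roots $\eta_a$ and simple reflections $s_a$. Let $E_a(t)$, $F_a(t)$, $\bar s_a$ be the images of $\begin{pmatrix}1&t\\0&1\end{pmatrix}$, $\begin{pmatrix}1&0\\t&1\end{pmatrix}$, $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ under the $a$th root homomorphism. Put $E_a=E_a(1)$ and $F_a=F_a(1)$. We normalize the invariant form $(\cdot,\cdot)$ so that long roots have squared length $2$.

Fix a minuscule fundamental coweight $\omega$ with $w_0\omega=-\omega$. These are listed by the table above. The eigenvalues $-1,0,1$ of $\operatorname{ad}\omega$ give a grading
$$\mathfrak g=V_-\oplus\mathfrak l\oplus V,\qquad \dim V=d.$$
Let $L$ be the centralizer of $\omega$. Put $P=L\exp V$, $P_-=L\exp V_-$, $B_L=B\cap L$ and $B_L^-=B_-\cap L$.

Let $v=w_0w_L$, where $w_L$ is the longest element of the Weyl group of $L$. Then $v$ is an involution of length $d$. It sends $\omega$ to $-\omega$ and preserves the set of positive roots of $L$. Fix a reduced word $v=s_{a_1}\cdots s_{a_d}$. Every letter occurs in it, since $v$ makes the highest root negative. Put $\dot v=\bar s_{a_d}\cdots\bar s_{a_1}$. This representative of $v$ normalizes $B_L$ and $B_L^-$, and exchanges $V$ with $V_-$.

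The standard Poisson bivector on $G$, in the right trivialization, is
$$\Lambda(g)=(\mathrm{Ad}_g\otimes\mathrm{Ad}_g-1)\,r_+,\qquad r_+=\tfrac12\Omega_{\mathfrak t}+\sum_{\eta>0}e_\eta\otimes e_{-\eta}.$$
Here $(e_\eta,e_{-\eta})=1$, and $\Omega_{\mathfrak t}$ is the Cartan part of the Casimir element $\Omega=r_++r_+^{21}$. The subgroup $P$ is a Poisson submanifold.

### 2.2 Seeds from words

Consider a word $g_1\cdots g_N$, where each letter $g_k$ is $E_{a}$ or $F_{a}$ for some *level* $a=a(k)$. Its *seed torus* consists of the formal products
$$h_0g_1h_1\cdots g_Nh_N,\qquad h_k\in T,$$
where elements of $\ker\eta_{a(k)}$ may be moved across $g_k$. Multiplying out gives the *evaluation map* to $G$.

The characters of this torus are $X^\lambda=\prod_k h_k^{\lambda_k}$, where the $\lambda_k$ lie in the root lattice and $\lambda_k-\lambda_{k-1}\in\mathbb Z\eta_{a(k)}$. The Poisson bracket is $\{X^\lambda,X^{\lambda'}\}=\langle\lambda,\lambda'\rangle X^\lambda X^{\lambda'}$, where
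$$\langle\lambda,\lambda'\rangle=\tfrac12\sum_k\pm\big[(\lambda_{k-1},\lambda'_k)-(\lambda_k,\lambda'_{k-1})\big].\tag{2.1}$$
The sign is $+$ for letters $E$ and $-$ for letters $F$.

The letters of level $a$ cut $\{0,\dots,N\}$ into intervals, called *faces* of level $a$. For such a face $f$, let $e_f$ be the sequence equal to $\eta_a$ on $f$ and to $0$ elsewhere. The $X_f=X^{e_f}$ are the cluster coordinates. Faces containing $0$ or $N$ are frozen. For $g$ of level $a$, the exchange matrix has entries $\varepsilon_{fg}=2\langle e_f,e_g\rangle/(\eta_a,\eta_a)$. Mutation at $g$ is
$$X_g\mapsto X_g^{-1},\qquad X_f\mapsto X_f\,X_g^{\max(0,-\varepsilon_{fg})}(1+X_g)^{\varepsilon_{fg}}\quad(f\ne g).\tag{2.2}$$

Let $\mathcal X_v$ be the seed torus of $E_{a_1}\cdots E_{a_d}$.

**Proposition 2.1** ([FG]).

1. *Evaluation is Poisson. It maps $\mathcal X_v$ birationally to $D=B\cap B_-\dot vB_-$, which has dimension $d+r$.*
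2. *Replacing adjacent letters $E_aF_{a'}$ by $F_{a'}E_a$ leaves the seed unchanged if $a\ne a'$. If $a=a'$, it is the mutation at the face between them. In both cases it preserves the evaluation.*
3. *Gluing seeds along frozen faces is Poisson and commutes with mutations at non-frozen faces.*

Define $\mathcal X=\mathcal X_v^n/T^n$. Here $T^n$ acts by the *gauge transformations* $b_i\mapsto h_i^{-1}b_ih_{i+1}$, with $i\in\mathbb Z/n$. Then $\mathcal X$ is the seed torus of the cyclic word $(E_{a_1}\cdots E_{a_d})^n$. It has $nd$ faces, none of them frozen. We call the $n$ factors *blocks*. For cyclic sequences, (2.1) becomes
$$\langle\lambda,\lambda'\rangle=\tfrac12\sum_k(\lambda_{k-1}+\lambda_k,\ \lambda'_k-\lambda'_{k-1}).\tag{2.3}$$

**Lemma 2.2.** *The bracket on $\mathcal X$ has corank $c=r+\dim\mathfrak t^{v^n}$.*

*Proof.* The increments $\lambda'_k-\lambda'_{k-1}$ are arbitrary multiples of $\eta_{a(k)}$ with sum zero. So $\lambda$ lies in the kernel of (2.3) if and only if some $\lambda_*\in\mathfrak t^*$ satisfies $(\lambda_{k-1}+\lambda_k-2\lambda_*,\eta_{a(k)})=0$ for all $k$. Such a $\lambda_*$ is unique, because every level occurs.

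The condition says that $\lambda_k-\lambda_*=s_{a(k)}(\lambda_{k-1}-\lambda_*)$. The kernel is therefore parametrized by $\lambda_*$ and a $v^n$-fixed vector $\lambda_0-\lambda_*$. ∎

### 2.3 Geometric R-matrices

Fix a level $a$. Number the letters $E_a$ of the cyclic word by $k\in\mathbb Z/m$, where $m\ge2$. Let $X_k$ be the coordinate of the face between the $k$th and the $(k+1)$st of them. If $\lambda^-$ and $\lambda^+$ are the entries of $\lambda$ on the two sides of the $k$th letter, put
$$\kappa_k(\lambda)=-\tfrac12(\lambda^-+\lambda^+)(\eta_a^\vee).$$
By (2.3), $\varepsilon_{fk}=\kappa_{k+1}(e_f)-\kappa_k(e_f)$ for every face $f$.

For the $k$th face of level $a$, we have $\kappa_k=\kappa_{k+1}=-1$ and the other values vanish. So the faces of level $a$ form an oriented cycle, whose two arrows cancel if $m=2$. For a face of any other level, all $\kappa_k\ge0$, and at least one vanishes because $n\ge2$. These are the hypotheses of the following result.

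**Theorem 2.3** ([GS1, Theorem 7.7], [MOT, Section 3]). *After the mutations $\mu_1,\dots,\mu_{m-1}$, the transposition $(m-1\ \ m)$ is a symmetry of the seed. The resulting cluster automorphism $R_a=\mu_1\cdots\mu_{m-1}\,(m-1\ \ m)\,\mu_{m-1}\cdots\mu_1$ is given by*
$$R_a^*X^\lambda=X^\lambda\prod_{k}\Big(\frac{X_k\Phi_k}{\Phi_{k-1}}\Big)^{\kappa_k(\lambda)},\qquad \Phi_k=1+\sum_{j=1}^{m-1}X_{k+1}\cdots X_{k+j}.\tag{2.4}$$

The cited statements concern skew-symmetric seeds. They apply here because the cycle is skew-symmetric, and both assertions involve an outside face $f$ only through the integer row $(\varepsilon_{fk})_k$. On the cycle, (2.4) is the geometric $R$-matrix $X_k\mapsto\Phi_{k-1}/(X_{k+1}\Phi_{k+1})$.

## 3 Cross-ratio dynamics and its monodromy matrix

### 3.1 Circles

The following facts are standard; see [BDPP, Section 4]. Let $\infty$ and $0=\dot v\infty$ be the points of $Y=G/P$ with stabilizers $P$ and $P_-$. Two points are *opposite* if they have the form $g0,g\infty$. In that case put $\tau_{g0,g\infty}(t)=g\,t^\omega g^{-1}$.

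We identify the points opposite to $\infty$ with $V$ by $y\mapsto\exp(y)0$. Those that are also opposite to $0$ form a single open $L$-orbit $V^\times$. For $y\in V^\times$ there is a unique homomorphism $\phi_y\colon\mathrm{PGL}_2\to G$ with
$$\phi_y\begin{pmatrix}t&x\\0&1\end{pmatrix}=\exp(xy)\,t^\omega .$$
*Circles* are the $G$-translates of $\phi_y(\mathrm{PGL}_2)\infty\cong\mathbb{CP}^1$. Distinct points of a circle are opposite. The cross-ratio condition on $p_i,q_i,p_{i+1},q_{i+1}$ is equivalent to
$$q_i=\tau_{p_i,p_{i+1}}(\alpha_i)\,q_{i+1}.\tag{3.1}$$

### 3.2 Pairs of twisted polygons

Put $\beta_i=1-\alpha_i$ and
$$Z=P\cap P_-\dot vP_-=\{\exp(y)\ell:\ y\in V^\times,\ \ell\in L\}.$$
This is an open subset of $P$ and a single $L\times L$-orbit. For $b=\exp(y)\ell\in Z$ and a parameter $\beta\neq0$, define
$$\Pi_b(w)=\tau_{0,y}(1-\beta w)^{-1}\,b=\phi_y\begin{pmatrix}1&1\\ \beta w&1\end{pmatrix}\ell.\tag{3.2}$$
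The map $b\mapsto\Pi_b$ is $L\times L$-equivariant. For $\mathbf b=(b_1,\dots,b_n)\in Z^n$, put
$$\Pi(w)=\Pi_{b_1}(w)\cdots\Pi_{b_n}(w),$$
where the $i$th factor uses $\beta_i$.

**Proposition 3.1.** *The points of $\mathcal U$ correspond bijectively to the orbits of the gauge action of $L^n$ on $Z^n$. The matrix $\Pi(w)$ is conjugate to*
$$\tau_{p_1,p_2}\Big(\frac{\alpha_1}{1-\beta_1w}\Big)\cdots\tau_{p_n,p_{n+1}}\Big(\frac{\alpha_n}{1-\beta_nw}\Big)\,M.\tag{3.3}$$

*Proof.* Choose frames $f_i\in G$ with $f_i0=p_i$, $f_i\infty=q_i$ and $f_{i+n}=Mf_i$. Each is unique up to right multiplication by $L$. Set
$$b_i=f_i^{-1}\,\tau_{p_i,p_{i+1}}(\alpha_i)\,f_{i+1}.\tag{3.4}$$
By (3.1), $b_i$ fixes $\infty$. It sends $0$ to a point opposite to $0$, so $b_i\in Z$. Moreover
$$f_i\,\Pi_{b_i}(w)\,f_{i+1}^{-1}=\tau_{p_i,p_{i+1}}\big(\alpha_i/(1-\beta_iw)\big).$$
This gives (3.3), and also $f_{i+1}=f_i\Pi_{b_i}(1)$.

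Conversely, the last recursion builds frames from any $\mathbf b$, with $b_i=\exp(y_i)\ell_i$. It gives $(p_i,q_i,p_{i+1},q_{i+1})=f_i(0,\infty,y_i,y_i/\beta_i)$, whose cross-ratio is $\alpha_i$. ∎

We regard $\mathcal U$ birationally, as a variety with function field $\mathbb C(Z^n)^{L^n}$.

### 3.3 The dynamics

**Proposition 3.2.** *For generic $(p,q,M)$ there is a unique polygon $q'$ that is $\vec\alpha$-related to $p$ and has $q_i'$ opposite to $q_i$ for all $i$. The map $C(p,q)=(p,q')$ is a birational involution of $\mathcal U$.*

*Proof.* Write $q_i'=f_ix_i$ with $x_{i+n}=x_i\in V$. By (3.1) and (3.4), the conditions are
$$x_i=b_ix_{i+1}=y_i+\ell_ix_{i+1},\qquad x_i\in V^\times .$$
The linear system has a unique solution when $1-\ell_1\cdots\ell_n$ is invertible on $V$.

Require this invertibility, the conditions $x_i\in V^\times$, and the same invertibility for the resulting pair $(p,q')$. These requirements are open. They hold for $b_i=\exp(y)t^\omega$ with $t^n\ne1$: there $x_i=y/(1-t)$, and the linear part for $(p,q')$ is $t^{-n}$. Uniqueness gives $C^2=\mathrm{id}$. ∎

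Let $j(p,q)=(q,p)$. Cross-ratio dynamics is $\nu=C\circ j$. To compute $j$, use the frames $f_i\dot v$. Then $j$ acts on each $b=\exp(y)\ell$ separately, by
$$j(b)=\dot v^{-1}\phi_y\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}\ell\,\dot v,\qquad \Pi_{j(b)}(w)=\dot v^{-1}w^{\omega}\,\Pi_b(w)\,w^{-\omega}\dot v.\tag{3.5}$$
Indeed, put $J=\begin{pmatrix}0&1\\ \beta&0\end{pmatrix}$. The homomorphism $g\mapsto\dot v^{-1}\phi_y(JgJ^{-1})\dot v$ has the form $\phi_{y'}$. So the element defined by the first formula satisfies the second. At $w=1$, the second formula is the required change of frames.

The product (3.3) does not involve $q$. Together with (3.5), this proves the following.

**Corollary 3.3.** *For generic $w$, the conjugacy class of $\Pi(w)$ is preserved by $C$, $j$ and $\nu$.*

### 3.4 The Poisson structure

Give $Z^n\subset P^n$ the product Poisson structure. The next argument goes back to [STS].

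**Lemma 3.4.** *Gauge-invariant functions are closed under the bracket. Hence $\mathcal U$ is Poisson.*

*Proof.* Write $r_+=r_L+r'$, where $r_L\in\mathfrak l\otimes\mathfrak l$ and $r'\in V\otimes V_-$ is $L$-invariant. The bivector splits accordingly into two tensors. The first is tangent to $P$, and hence so is the second.

For a gauge-invariant function, the derivative along $b_i\mapsto b_ie^{t\xi}$ with $\xi\in\mathfrak l$ equals the derivative along $b_{i+1}\mapsto e^{t\xi}b_{i+1}$. So the contributions of $r_L$ cancel in the sum over $i$. The remaining tensor is $L\times L$-invariant on each factor. ∎

## 4 Cross-ratio dynamics via mutations

### 4.1 Cluster coordinates

Since $D\subset Z$, evaluation induces a map $\pi\colon\mathcal X\to\mathcal U$. It is Poisson by Proposition 2.1.

Put $\mathsf E=\begin{pmatrix}1&1\\0&1\end{pmatrix}$, $\mathsf F=\begin{pmatrix}1&0\\1&1\end{pmatrix}$ and $\mathsf S=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, so that $\mathsf E=\mathsf{FSF}$. For $b=\exp(y)\ell\in Z$, let $\sigma=\phi_y(\mathsf S)\ell$. Then
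$$b=\phi_y(\mathsf F)\cdot\sigma\cdot\ell^{-1}\phi_y(\mathsf F)\ell$$
is the unique factorization of $b$ in $\exp(V_-)\cdot\dot vL\cdot\exp(V_-)$. Since $B_-\dot vB_-=\exp(V_-)\,\dot vB_L^-\exp(V_-)$, we obtain
$$b\in D\quad\Longrightarrow\quad \ell\in B_L,\quad \sigma\in\dot vB_L^-.\tag{4.1}$$

**Proposition 4.1.** *We have $\dim\mathcal U=nd$, and $\pi$ is dominant and generically finite.*

*Proof.* Suppose that an infinitesimal gauge transformation $(\xi_i)\in\mathfrak l^n$ is tangent to $D^n$ at $\mathbf b$. Both $\ell$ and $\sigma$ are $L\times L$-equivariant functions of $b$. So (4.1) gives
$$\xi_i\equiv\mathrm{Ad}_{\ell_i}\xi_{i+1}\pmod{\mathfrak b_L},\qquad \xi_i\equiv\mathrm{Ad}_{\sigma_i}\xi_{i+1}\pmod{\mathfrak b_L^-}.$$

Replace $b_1$ by $hb_1$ with $h\in T$. The eigenvalues of $\ell_1\cdots\ell_n$ on $\mathfrak l/\mathfrak b_L$ are multiplied by $h^{-\eta}$, where $\eta$ runs over the positive roots of $L$. The eigenvalues of $(\sigma_1\cdots\sigma_n)^2$ on $\mathfrak l/\mathfrak b_L^-$ are multiplied by $h^{\eta+v^n\eta}$. All these characters are nontrivial, since $v^n\eta$ is positive.

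So for generic $\mathbf b\in D^n$, neither operator has the eigenvalue $1$. This forces $\xi_i\in\mathfrak b_L\cap\mathfrak b_L^-=\mathfrak t$.

Now $\dim Z-\dim D=\dim\mathfrak l-r$. Therefore the $L^n$-orbit of $\mathbf b$ is transversal to $D^n$, and meets it infinitesimally in the $T^n$-orbit. The latter has dimension $nr$, and $\dim\mathcal X=nd$. The claims follow. ∎

### 4.2 Changing the second polygon

**Proposition 4.2.** *We have $C\circ\pi=\pi\circ R_{a_d}\circ\cdots\circ R_{a_1}$.*

*Proof.* We first show that $R_a$ is a gauge transformation by elements $F_a(t)$. We use the notation of Section 2.3 and the $\mathrm{SL}_2$ identity
$$E_aF_a(t)=F_a\Big(\frac t{1+t}\Big)\,\eta_a^\vee\big(\sqrt{1+t}\big)\,E_a\,\eta_a^\vee\big(\sqrt{1+t}\big).$$
A factor $F_a(t)$ commutes with $E_{a'}$ for $a'\ne a$, and $hF_a(t)=F_a(t/h^{\eta_a})h$ for $h\in T$. So we can move such a factor leftwards through the cyclic word.

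Let $t_k$ be its parameter just to the right of the $k$th letter $E_a$. Then $t_k^{-1}=X_k(1+t_{k+1}^{-1})$. The periodic solution of this recursion is
$$t_k=\frac{1-X_1\cdots X_m}{X_k\Phi_k},\qquad 1+t_k=\frac{\Phi_{k-1}}{X_k\Phi_k}.$$
The torus factors left behind multiply $X^\lambda$ by $\prod_k(1+t_k)^{-\kappa_k(\lambda)}$. This is (2.4). Thus $R_a$ sends $b_i$ to $g_i^{-1}b_ig_{i+1}$, where $g_i\in F_a(\mathbb C^\times)$ is the moving factor at the left end of block $i$.

Applying $R_{a_1},\dots,R_{a_d}$ in turn therefore gives $b_i'=g_i^{-1}b_ig_{i+1}\in D$, with
$$g_i\in F_{a_1}(\mathbb C^\times)\cdots F_{a_d}(\mathbb C^\times)\subset U_-\cap B\dot vB .$$
The frames $f_ig_i$ send $0$ to $p_i$. By (3.4), $\mathbf b'$ represents the pair $(p,q')$ with $q'_i=f_ig_i\infty$.

Finally, $g_i\infty\in B\dot v\infty=B0$ is opposite to $\infty$. So $q_i'$ is opposite to $q_i$, and $(p,q')=C(p,q)$ by Proposition 3.2. ∎

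### 4.3 Exchanging the two polygons

We use two operations on words, called *flips*:
$$\cdots E_a\,h\ \longmapsto\ \cdots F_a\,s_a(h)\quad\text{at the right end},\qquad h\,F_a\cdots\ \longmapsto\ s_a(h)\,E_a\cdots\quad\text{at the left end}.$$
A flip is a monomial map that fixes all non-frozen coordinates. It is Poisson: the relevant term of (2.1) changes sign when the outer entries of $\lambda$ and $\lambda'$ are reflected by $s_a$, and this compensates for the change of letter.

We have $E_a\bar s_a=F_aE_a^{-1}$ and $\bar s_a^{-1}F_a=F_a^{-1}E_a$. So the right flip sends the evaluation $g$ into $g\bar s_aE_a(\mathbb C)$. The left flip sends it into $F_a(\mathbb C)\bar s_a^{-1}g$.

Starting from $E_{a_1}\cdots E_{a_d}$, perform two sweeps.

1. Flip the last letter, and move it left past all remaining letters $E$. After $d$ such steps the word is $F_{a_d}\cdots F_{a_1}$.
2. Flip the first letter, and move it right past all remaining letters $F$. After $d$ such steps the word is again $E_{a_1}\cdots E_{a_d}$.

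By Proposition 2.1, the sweeps consist of flips and of mutations at non-frozen faces. Let $\mu$ be this sequence of mutations, performed on $\mathcal X$ in each of the $n$ blocks.

**Proposition 4.3.** *There is a monomial Poisson isomorphism $\iota$ from the mutated seed torus to $\mathcal X$ such that $j\circ\pi=\pi\circ\iota\circ\mu$.*

*Proof.* Consider one block, with evaluation $b=\exp(y)\ell$. Let $b^-$ and $b^+$ be the evaluations after the first and second sweeps. The word is reduced, so the roots $s_{a_1}\cdots s_{a_{k-1}}\eta_{a_k}$ are positive. Collecting the factors produced by the flips, we get
$$b^-\in B_-\cap b\dot v\,U,\qquad b^+\in B\cap U_-\dot v^{-1}b^- .$$
Each of these intersections has at most one element. We claim that
$$b^-=\phi_y(\mathsf{FS})\,\ell\dot v,\qquad b^+=\dot v^{-1}\phi_y(\mathsf F^{-1})\,\ell\dot v .$$

The first expression equals $\phi_y(\mathsf F)\sigma\dot v$, which lies in $B_-$ by (4.1). It differs from $b\dot v$ by the right factor $\dot v^{-1}\ell^{-1}\phi_y(\mathsf F)\ell\dot v\in U$. The second expression lies in $B$ by (4.1). Since $\mathsf{FS}=\mathsf{EF}^{-1}$, it differs from $\dot v^{-1}b^-$ by the left factor $\dot v^{-1}\phi_y(\mathsf E)\dot v\in U_-$. This proves the claim.

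Comparing with (3.5) gives
$$j(b)=(-\beta)^{\omega}\,b^+\,(-\beta)^{-\omega}.\tag{4.2}$$
This conjugation only rescales two frozen coordinates.

By (2.2), mutation at $g$ is the composition of a monomial map with
$$X^\lambda\mapsto X^\lambda(1+X_g)^{2\langle\lambda,e_g\rangle/(\eta_a,\eta_a)},$$
where $a$ is the level of $g$. The latter map depends only on $X_g$ and the bracket. So a monomial Poisson map that fixes the non-frozen coordinates can be moved past a mutation, and remains a map of the same kind. We may therefore perform all the mutations first, followed by a single monomial Poisson map.

Finally, (3.5) gives $j(hbh')=v(h)\,j(b)\,v(h')$ for $h,h'\in T$. The mutations commute with this $T\times T$-action. Hence the $n$ monomial maps together descend to the quotient by $T^n$, and define $\iota$. ∎

Propositions 4.1–4.3 and Lemma 3.4 prove Theorem 1.1. The map $\nu$ is Poisson because $\hat\nu$ is Poisson and $\pi$ is dominant and Poisson.

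**Example 4.4.** Let $Y=\mathbb{CP}^1$. The coordinate between blocks $i-1$ and $i$ is
$$u_i=\ell_{i-1}y_i/y_{i-1}=-\operatorname{cr}(p_i,p_{i+1},q_i,p_{i-1}).$$
For $n\ge3$ the bracket is $\{u_i,u_{i+1}\}=u_iu_{i+1}$. The sequence $\mu$ is empty, $\iota$ is $u_i\mapsto\beta_i/(\beta_{i-1}u_i)$, and a single $R$-matrix follows. This is the evolution found in [AGR].

**Example 4.5.** Let $Y=Q^3$, the complexification of $S^3$. Then $G$ has type $B_2$ and $v=s_1s_2s_1$, with $\eta_1$ long. Let $z_i$ be the coordinate inside block $i$. Let $u_i$ and $t_i$ be the coordinates of levels $1$ and $2$ between blocks $i-1$ and $i$. The two sweeps mutate twice at $z_i$, so $\mu$ is trivial. The flips and (4.2) give
$$\iota\colon\quad u_i\mapsto\frac{\beta_i}{\beta_{i-1}}\,\frac1{z_{i-1}u_iz_it_i^2},\qquad z_i\mapsto z_i,\qquad t_i\mapsto t_i .$$
Then $\hat\nu=R_1R_2R_1\iota$, where $R_1$ uses the cycle $(u_1,z_1,\dots,u_n,z_n)$ and $R_2$ uses the cycle $(t_1,\dots,t_n)$.

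## 5 Integrability

### 5.1 The Hamiltonians

Let $\widetilde G$ be the simply connected cover of $G$, and let $z$ be the order of its center. Let $\rho_a$ be the fundamental representation with highest weight $\varpi_a$, and put $\theta_a=\varpi_a(\omega)\in\frac12\mathbb Z$. The eigenvalues of $\omega$ in $\rho_a$ lie in $\{\theta_a,\theta_a-1,\dots,-\theta_a\}$. Since $\sum_a\varpi_a$ is half the sum of the positive roots, $\sum_a\theta_a=d/2$.

Lift each $b_i$ to $\widetilde G$. By (3.2), the matrix
$$\Pi_b^a(w)=(1-\beta w)^{\theta_a}\rho_a(\Pi_b(w)),$$
continued from $w=0$, is a polynomial in $w$. Define
$$\chi_a(w)=\operatorname{tr}\big(\Pi^a_{b_1}(w)\cdots\Pi^a_{b_n}(w)\big)=\sum_kH_{a,k}w^k .$$
Changing the lifts multiplies $\chi_a$ by a $z$th root of unity. So the $H_{a,k}^z$ are regular gauge-invariant functions on $Z^n$, and hence Laurent polynomials on $\mathcal X$. They are $\nu$-invariant by Corollary 3.3.

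To study $w=\infty$, put $w=s^2$ and write $g^\natural(s)=s^\omega g(s^2)s^{-\omega}$. Then
$$\Pi_b^\natural(s)=\phi_y\begin{pmatrix}1&s\\ \beta s&1\end{pmatrix}\ell\tag{5.1}$$
is a $G$-valued function without a pole at $s=\infty$. Its value there lies in $\dot vL$. It follows that
$$\deg\chi_a\le\lfloor n\theta_a\rfloor .$$
The Hamiltonians of Theorem 1.2 are the $H_{a,k}$ with $1\le a\le r$ and $0\le k\le\lfloor n\theta_a\rfloor$.

### 5.2 Commutativity

Let $\mathcal B$ be the sheaf on $\mathbb{CP}^1$ of holomorphic $\mathfrak g$-valued functions $\xi(w)$ with $\xi(0)\in\mathfrak p$ and $\xi(\infty)\in\mathfrak p_-$. Thus
$$\mathcal B\cong(\mathfrak l\otimes\mathcal O)\oplus\big((V\oplus V_-)\otimes\mathcal O(-1)\big),\qquad H^1(\mathcal B)=0 .$$
The condition at $\infty$ says that $\xi^\natural$ is holomorphic at $s=\infty$. So, by (5.1), $\mathrm{Ad}_{\Pi_b}\mathcal B=\mathcal B$ away from $w=1/\beta$. Inside the sheaf of meromorphic functions, define
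$$\mathcal A_b=\mathcal B+\mathrm{Ad}_{\Pi_b}\mathcal B .$$

**Lemma 5.1.** *Evaluation at $0$ is an isomorphism $H^0(\mathcal A_b)\to\mathfrak p$. Its inverse is the right-trivialized derivative of $b\mapsto\Pi_b$.*

*Proof.* Since $Z$ is an $L\times L$-orbit, every variation of $\Pi_b$ has the form $\xi+\mathrm{Ad}_{\Pi_b}\xi'$ with $\xi,\xi'\in\mathfrak l$. This is a section of $\mathcal A_b$, and its value at $0$ is the variation of $b$. It remains to prove injectivity.

By (3.2), a section $\zeta$ has at most a simple pole, at $1/\beta$. The residue lies in the nilradical $\mathfrak n_y$ of the stabilizer of $y$. If $\zeta(0)=0$, then
$$\zeta(w)=\frac{w}{w-1/\beta}\,\zeta(\infty),\qquad \zeta(\infty)\in\mathfrak n_y\cap\mathfrak p_- .$$
This intersection is zero because $y$ is opposite to $0$. ∎

**Proposition 5.2.** *The $H_{a,k}$ Poisson commute.*

*Proof.* Put $r(w,w')=r_++\frac{w}{w'-w}\Omega$. Let $K(w,w')\in\mathfrak g\otimes\mathfrak g$ be the right-trivialized bracket of $\Pi_b(w)$ with $\Pi_b(w')$ on $Z$. We claim that
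$$K(w,w')=\big(\mathrm{Ad}_{\Pi_b(w)}\otimes\mathrm{Ad}_{\Pi_b(w')}-1\big)\,r(w,w').\tag{5.2}$$

The left side lies in $H^0(\mathcal A_b)\otimes H^0(\mathcal A_b)$ by Lemma 5.1. For the right side, note that
$$r(0,w')=r(w,\infty)\in\mathfrak b\otimes\mathfrak b_-,\qquad r(\infty,w')=r(w,0)\in\mathfrak b_-\otimes\mathfrak b .$$
So $r$ is a section of $\mathcal B$ in each variable away from $w=w'$. The pole at $w=w'$ cancels in (5.2), because $\Omega$ is invariant. Hence the right side also lies in $H^0(\mathcal A_b)\otimes H^0(\mathcal A_b)$.

Setting first $w=0$ and then $w'=0$ gives $\Lambda(b)$ on both sides. Lemma 5.1 now proves (5.2).

On $Z^n$, the contributions of the $n$ factors telescope, so (5.2) also holds for $\Pi$. The right-trivialized differential of a class function at $g$ is $\mathrm{Ad}_g$-invariant. Therefore $\{\chi_a(w),\chi_{a'}(w')\}=0$. ∎

### 5.3 Independence

Put $\mathcal A=\bigoplus_i\mathcal A_{b_i}$ and $\mathcal C=\bigoplus_a\mathcal O(\lfloor n\theta_a\rfloor\cdot\infty)$. Define a map of sheaves $\delta\colon\mathcal A\to\mathcal C$ by
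$$\delta(\zeta)_a=\sum_i\operatorname{tr}\big(\Pi^a_{b_1}\cdots\Pi^a_{b_{i-1}}\,\rho_a(\zeta_i)\,\Pi^a_{b_i}\cdots\Pi^a_{b_n}\big).$$
This has no poles at finite $w$, because $\zeta=\xi+\mathrm{Ad}_{\Pi_b}\xi'$ gives $\rho_a(\zeta)\Pi_b^a=\rho_a(\xi)\Pi_b^a+\Pi_b^a\rho_a(\xi')$. The bound at $\infty$ follows from (5.1). By Lemma 5.1, the map that $\delta$ induces on global sections is the differential of $\mathbf b\mapsto(H_{a,k})$.

**Lemma 5.3.** *For generic $\mathbf b$, the map of sheaves $\delta$ is surjective.*

*Proof.* We treat three kinds of points $w$. Each imposes a generic condition on the irreducible variety $Z^n$.

*Points $w\notin\{0,\infty,1/\beta_1,\dots,1/\beta_n\}$.* By Theorem A.1, it suffices to show that $\Pi(w)$ is a regular element for all these $w$ simultaneously. The image of the differential of $\mathbf b\mapsto\Pi(w)$ contains
$$\mathfrak l+\mathrm{Ad}_{\Pi_{b_1}}\mathfrak l+\mathrm{Ad}_{\Pi_{b_1}\Pi_{b_2}}\mathfrak l .$$
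So this map is a submersion whenever
$$\mathrm{Ad}_{\Pi_{b_1}}^{-1}\mathfrak l^\perp\cap\mathfrak l^\perp\cap\mathrm{Ad}_{\Pi_{b_2}}\mathfrak l^\perp=0.\tag{5.3}$$

Under $\phi_y$, the algebra $\mathfrak g$ is the sum of a trivial module and $V\otimes\mathfrak{sl}_2$, and $\mathfrak l^\perp=V\otimes\langle e,f\rangle$. The matrix $\Gamma=\begin{pmatrix}1&1\\ \beta w&1\end{pmatrix}$ commutes with $e+\beta wf$ and does not preserve the plane $\langle e,f\rangle$. Hence
$$\mathfrak l^\perp\cap\mathrm{Ad}_{\phi_y(\Gamma)}^{\pm1}\mathfrak l^\perp=\{x+\beta w\,J_yx:\ x\in V\},$$
where $J_y\colon V\to V_-$ is the isomorphism $x\otimes e\mapsto x\otimes f$.

It follows that (5.3) holds whenever $\beta_1J_{\ell_1^{-1}y_1}-\beta_2J_{y_2}$ is invertible. This condition does not depend on $w$. It holds generically, since $J_{ty}=t^{-2}J_y$. On this open set, the pairs $(\mathbf b,w)$ with $\Pi(w)$ irregular have codimension at least $3$, by Theorem A.1. So they do not dominate $Z^n$.

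*Points $w\in\{0,1/\beta_1,\dots,1/\beta_n\}$.* Let $A_a$ be the diagonal entry of $\prod_i\Pi^a_{b_i}(w)$ at the highest weight vector. We first check that $A_a\ne0$ generically. For $b_i=\exp(t_iy)$, the entry $A_a$ is the $2\theta_a$th power of the top left entry of
$$\prod_i\begin{pmatrix}1&t_i\\ \beta_iw/t_i&1\end{pmatrix}.$$
That entry tends to $1$ when $t_i/t_{i'}\to0$ for all $i<i'$.

Now replace $b_1$ by $hb_1$, with $h$ in the maximal torus of $\widetilde G$. Then $\chi_a(w)$ becomes a Laurent polynomial in $h$ with highest term $A_ah^{\varpi_a}$. The logarithmic Jacobian of these $r$ polynomials has highest term $\prod_aA_ah^{\varpi_a}\neq0$. So for generic $\mathbf b$, the constant sections $\zeta_1\in\mathfrak t$ already map onto the fiber of $\mathcal C$.

*The point $w=\infty$.* The value $\Pi^\natural(\infty)$ is a generic element of $\dot v^nL$. It is regular: this is clear for even $n$, and follows from Lemma A.2 for odd $n$.

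Let $\mathcal O'$ be the ring of holomorphic germs at $s=\infty$. Allow $\zeta_1$ to be any function of $s$ with $\zeta_1^\natural\in\mathfrak g\otimes\mathcal O'$, and set the other $\zeta_i$ to zero. Then $\delta(\zeta)_a$ equals $s^{2n\theta_a}\operatorname{tr}\rho_a(\zeta_1^\natural\Pi^\natural)$ times a unit of $\mathcal O'$. By Theorem A.1, these values fill $\bigoplus_as^{2n\theta_a}\mathcal O'$.

In particular, every germ of $\mathcal C$ has a preimage $\zeta_1(s)$. The coefficients of $\delta$ depend only on $w$. So $\frac12(\zeta_1(s)+\zeta_1(-s))$ is also a preimage, and it is a germ of $\mathcal B$. ∎

**Proposition 5.4.** *The $H_{a,k}$ with $0\le k\le\lfloor n\theta_a\rfloor$ are algebraically independent.*

*Proof.* Take $\mathbf b$ generic, and let $\mathcal K=\ker\delta$. Consider the infinitesimal gauge transformations
$$\partial\colon\mathcal B^n\to\mathcal K,\qquad \partial(\xi)_i=\xi_i-\mathrm{Ad}_{\Pi_{b_i}}\xi_{i+1}.$$
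At a generic $w$, the kernel of $\partial$ is the centralizer of $\Pi(w)$, which has dimension $r$. So both $\operatorname{im}\partial$ and $\mathcal K$ have rank $n\dim\mathfrak g-r$, and $\mathcal K/\operatorname{im}\partial$ is a torsion sheaf.

On a curve, this makes $H^1(\mathcal K)$ a quotient of $H^1(\mathcal B^n)=0$. By Lemma 5.3, the map $H^0(\mathcal A)\to H^0(\mathcal C)$ is therefore surjective. This map is the differential of $(H_{a,k})$. ∎

### 5.4 Counting the Hamiltonians

*Proof of Theorem 1.2.* We have $N=\sum_a(\lfloor n\theta_a\rfloor+1)$ independent commuting invariants. Any such family satisfies $N\le\frac12(nd+c)$, and we must prove equality. By Proposition 4.1, the corank $c$ is given by Lemma 2.2.

For even $n$, we have $N=nd/2+r$ and $c=2r$.

For odd $n$, let $o$ be the number of indices $a$ with $\theta_a\notin\mathbb Z$. Let $\mathfrak t^-$ be the $(-1)$-eigenspace of $v$. Then $N=nd/2+r-o/2$ and $c=2r-\dim\mathfrak t^-$. Lemma A.2 gives $o\le\dim\mathfrak t^-$, so $N\ge\frac12(nd+c)$.

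Thus, at a generic point, the differentials of the invariants span a maximal isotropic subspace for the Poisson tensor. They restrict to a Liouville integrable system on each generic symplectic leaf. ∎

For $Y=\mathbb{CP}^1$ we get $N=\lfloor n/2\rfloor+1$, as in [AFIT].

*Proof of Corollary 1.3.* Take $Y=Q^d$ with the real structure whose real points form $S^d$. For real points, opposite means distinct, and the circles are the usual ones. So a generic net in which rows two apart have distinct corresponding vertices is an orbit of $\nu$.

The subgroups $P$ and $L$, the linear system in Proposition 3.2 and the tensor $r'$ in Lemma 3.4 are all real. Hence $\nu$ and the bracket are real. Complex conjugation permutes the fundamental representations, and so it permutes the functions $H_{a,k}^z$. The real pairs are Zariski dense in $\mathcal U$. Therefore the real and imaginary parts of these functions contain $N$ independent commuting real integrals. ∎

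## Appendix A. Regular elements

An element $g$ of $G$ or $\widetilde G$ is *regular* if its fixed space $\mathfrak g^g$ has the minimal possible dimension $r$.

**Theorem A.1** (Steinberg [St]). *The irregular elements form a closed subset of codimension $3$. An element of $\widetilde G$ is regular if and only if the differentials of $\operatorname{tr}\rho_1,\dots,\operatorname{tr}\rho_r$ are linearly independent there.*

**Lemma A.2.** *The coset $\dot vT$ contains a regular element. The number $o$ of indices $a$ with $\theta_a\notin\mathbb Z$ is at most $\dim\mathfrak t^-$.*

*Proof.* Let $T_0$ be the identity component of $T^v$, and take $g=\dot vh$ with $h\in T_0$ generic. The element $\dot v$ preserves each weight space of $T_0$. So $g$ has no fixed vectors in the nonzero weight spaces. The zero weight space is
$$\mathfrak t\oplus\bigoplus_{\eta\in\Psi}(\mathfrak g_\eta\oplus\mathfrak g_{-\eta}),\qquad\Psi=\{\eta>0:\ v\eta=-\eta\}.$$

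No root of $L$ is negated by $v$, so $\Psi$ consists of roots of $V$. Let $\eta\ne\eta'$ be in $\Psi$. Their sum has degree $2$, so it is not a root. Their difference has degree $0$ and is negated by $v$, so it is not a root either. Hence the elements of $\Psi$ are pairwise orthogonal, and $|\Psi|\le\dim\mathfrak t^-$.

Since $g$ exchanges $\mathfrak g_\eta$ and $\mathfrak g_{-\eta}$, we obtain
$$\dim(\mathfrak g^g\cap\mathfrak l^\perp)\le|\Psi|\le\dim\mathfrak t^-,\qquad \dim\mathfrak g^g\le\dim\mathfrak t^v+|\Psi|\le r .$$
So $g$ is regular.

Lift $g$ to $\widetilde G$. By Theorem A.1, the gradients of the functions $\operatorname{tr}\rho_a$ at $g$ are independent elements of $\mathfrak g^g$. For $\xi\in\mathfrak l$, the operator $\rho_a(\xi)\rho_a(g)$ maps the $t$-eigenspace of $\omega$ to the $(-t)$-eigenspace. If $\theta_a\notin\mathbb Z$, then $0$ is not an eigenvalue of $\omega$, so this operator has trace zero. The corresponding $o$ gradients therefore lie in $\mathfrak g^g\cap\mathfrak l^\perp$. ∎
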